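# THE SELF-CONJUGATE PART OF THE GROUP ALGEBRA OF $S_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The irreducible representations of $S_n$ which split over the alternating group $A_n$ correspond to the self-conjugate partitions. Regev asked whether the proportion of $\mathbb CS_n$ which they occupy has an asymptotic formula. We prove that it is asymptotic to $C_1n^{3/32}e^{-c\sqrt n}$, where $c=\frac2\pi\int_0^{\pi/2}\frac{\sin x}{x}\,dx$ and $C_1$ is explicit. We also find the asymptotics, constant included, of the sum of the fourth powers of the character degrees of $S_n$. Both results come from exact formulas which turn sums over partitions into integrals of Selberg type.

## §0. Introduction.

Write $\mathbb CS_n=\bigoplus_{\lambda\vdash n}I_\lambda$, where $\dim I_\lambda=(f^\lambda)^2$ and $f^\lambda$ is the number of standard tableaux of shape $\lambda$. The irreducible module indexed by $\lambda$ splits over $A_n$ exactly when $\lambda$ equals its conjugate $\lambda'$. Accordingly, put
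$$M_1(n)=\bigoplus_{\lambda\ne\lambda'}I_\lambda,\qquad M_2(n)=\bigoplus_{\lambda=\lambda'}I_\lambda .$$

In comparing the Schur algebras of $S_n$ and $A_n$, Regev [R2, Proposition 4.3] found the relative size of these two parts when $\lambda$ is confined to a fixed hook. He then asked for the asymptotics of $\dim M_2(n)/\dim M_1(n)$ and of $\dim M_2(n)/n!$, and whether such asymptotics exist at all [R2, Remark 4.4]. The second ratio is the Plancherel probability that $\lambda=\lambda'$. Its first values are erratic: it is about $0.018$ for $n=9$ and $0.218$ for $n=10$.

Our main theorem answers this question. Let $\operatorname{Si}(x)=\int_0^x\frac{\sin y}y\,dy$, let $G$ be the Barnes function, and put
$$c=\frac2\pi\operatorname{Si}\Big(\frac\pi2\Big)\approx0.87265,\qquad \eta=\frac1{2\pi^2}\sum_{k\text{ odd}}\frac1k\Big(\operatorname{Si}\Big(\frac{k\pi}2\Big)-\frac\pi2\Big)^2\approx0.00205,\qquad B=\frac{G(3/2)}{G(5/4)G(7/4)} .$$

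**Theorem 1 (see §5).** As $n\to\infty$,
$$\frac{\dim M_2(n)}{\dim M_1(n)}\sim\frac1{n!}\sum_{\lambda=\lambda'\vdash n}(f^\lambda)^2\sim C_1\,n^{3/32}e^{-c\sqrt n},\tag{0.1}$$
where $C_1=2^{1/16}\sqrt\pi\,B\,e^{\eta-c^2/8}\approx1.628$.

The same method gives the probability that two independent uniform permutations have the same Robinson–Schensted shape.

**Theorem 2 (see §5).** As $n\to\infty$,
$$\frac1{n!^2}\sum_{\lambda\vdash n}(f^\lambda)^4\sim C_2\,n^{9/16}e^{-2c\sqrt n},\tag{0.2}$$
where $C_2=2\pi e^{2\eta-c^2/4}/G(3/2)\approx4.878$.

Sharp asymptotics for sums of powers of the $f^\lambda$ are classical when $\lambda$ lies in a fixed strip or hook [R1] [BR]. Without such a restriction, Vershik and Kerov [VK] showed that the largest and the typical values of $(f^\lambda)^2/n!$ are exponentially small in $\sqrt n$. Bufetov [Bu] proved that the typical value has an exponential rate, and Aggarwal and Elboim [AE] proved this for the largest value. These results concern single degrees and leave a factor $e^{o(\sqrt n)}$ undetermined. We know of no earlier determination of the rate, the power or the constant in (0.1) or (0.2).

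Both theorems rest on an exact identity. We treat them together, using an index $r\in\{1,2\}$. Let $\mathcal Y_1$ be the set of self-conjugate partitions and $\mathcal Y_2$ the set of all partitions. For even $N$ put
$$W_r(q)=\sum_{\lambda\in\mathcal Y_r,\ \lambda\subseteq N\times N}\big(q^{|\lambda|}s_\lambda(1^N)s_{\lambda'}(1^N)\big)^r .$$
The coefficient of $q^n$ in $W_1$ is the dimension of the self-conjugate part of the Schur algebra $\operatorname{End}_{S_n}((\mathbb C^N)^{\otimes n})$.

Let $\mathbb E_b$ denote expectation in the Jacobi ensemble, whose density on $[0,1]^m$ is proportional to $\prod_{i<j}|u_i-u_j|^\beta\prod_iu_i^{b-1}$. The index $r$ always goes with the parameters
$$m=rN/2,\qquad\beta=4/r .$$
Let $F(x)=\frac2\pi\arcsin\sqrt x$ for $0\le x\le1$, and $F(x)=1$ for $x\ge1$.

**Theorem 3 (see §1).** Let $0<q<1$ and $p=4q/(1+q)^2$. Then
$$W_r(q)=(1+q)^{rN^2}E_r(p),\qquad\text{where}\quad E_r(p)=\mathbb E_{2/r}\prod_{i=1}^mF(u_i/p).\tag{0.3}$$
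For $r=1$ we also have
$$W_1(-q)=(1+q)^{N^2}E^-(p),\qquad\text{where}\quad E^-(p)=\mathbb E_2\prod_{i=1}^mF(u_i/p)\Big(1-\frac p{u_i}\Big).\tag{0.4}$$

Section 1 proves Theorem 3. Section 2 contains the estimates for the Jacobi ensemble which we need. They are applied in Section 3 to the generating functions of (0.1) and (0.2) on the positive axis. Section 4 bounds these functions on a circle, and Section 5 extracts their coefficients.

**Remark.** Both sums are partition functions of lattice logarithmic gases with exponent four. The translation invariant gas on a circle was solved by Gaudin [Ga]; see [SFMP] for its relation to Rényi entropies. The Pfaffian identities used in §1 are classical. Proposition 2.3 adapts Johansson's loop equation method [J], in the form given by Lambert [L] for circular ensembles, and uses the matrix model of Killip and Nenciu [KN] [Ki]. The conditioning in 4.5 is in the spirit of [DT].

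## §1. The Jacobi integrals.

**1.1. Notation.** Let $X=\{\pm\frac12,\dots,\pm(N-\frac12)\}$. Partitions $\lambda\subseteq N\times N$ correspond to the $N$-element subsets $Y=\{\lambda_i-i+\frac12:i\le N\}$ of $X$. The conjugate $\lambda'$ corresponds to $-(X\setminus Y)$, and $|\lambda|=N^2/2+\sum_{y\in Y}y$.

Write $\Delta(Y)$ for the product of the positive differences of elements of $Y$. Write $\doteq$ for equality up to a nonzero factor depending only on $N$ and $r$. By Weyl's dimension formula,
$$s_\lambda(1^N)\doteq\Delta(Y),\qquad s_{\lambda'}(1^N)\doteq\Delta(X\setminus Y).$$
Finally put $v=q+2+q^{-1}=4/p$.

**Lemma 1.2.** Let $0<x_1<\dots<x_{2k}$, let $a_j\neq0$, and let $e\in\{0,1\}$. Then
$$\sum_{\epsilon\in\{\pm1\}^{2k}}\prod_j\epsilon_j^ea_j^{\epsilon_j}\prod_{i<j}\Big(\frac{x_j-x_i}{x_j+x_i}\Big)^{\epsilon_i\epsilon_j}=\operatorname{Pf}(M_{ij}),$$
where
$$M_{ij}=\Big(a_ia_j+\frac1{a_ia_j}\Big)\frac{x_j-x_i}{x_j+x_i}+(-1)^e\Big(\frac{a_i}{a_j}+\frac{a_j}{a_i}\Big)\frac{x_j+x_i}{x_j-x_i}.$$

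**Proof.** Apply Schur's identity $\operatorname{Pf}\big(\frac{y_j-y_i}{y_j+y_i}\big)=\prod_{i<j}\frac{y_j-y_i}{y_j+y_i}$ to $y_j=\epsilon_jx_j$. Each index occurs exactly once in each term of a Pfaffian, so the sum over $\epsilon$ can be taken entry by entry. ∎

**Lemma 1.3.** Let $M$ be a polynomial such that the Laurent polynomial $M(q+2+q^{-1})$ has constant term zero. Then $M(v)=\int_0^vM'(s)F(s/4)\,ds$ for $v\ge4$.

**Proof.** If $q$ is uniform on the unit circle, then $a=q+2+q^{-1}$ has distribution function $F(s/4)$, and $M(a)$ has mean zero. Now average $M(v)-M(a)=\int_a^vM'$. ∎

**1.4. The proof of Theorem 3 for $r=1$.** Let $x_j=j-\frac12$. The self-conjugate partitions correspond to the sets $Y=\{\epsilon_jx_j:j\le N\}$. For these,
$$\Delta(Y)^2\doteq\prod_{i<j}\Big(\frac{x_j-x_i}{x_j+x_i}\Big)^{\epsilon_i\epsilon_j},\qquad(-1)^{|\lambda|}=\prod_j\epsilon_j .$$
Lemma 1.2 with $a_j=q^{x_j}$ therefore gives $q^{-N^2/2}W_1(\pm q)\doteq\operatorname{Pf}(M^\pm_{ij})$. Here the two signs correspond to $e=0,1$, and the omitted factor is the same for both.

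Define monic polynomials $p_j$ of degree $j-1$ by $q^{x_j}\pm q^{-x_j}=(q^{1/2}\pm q^{-1/2})p_j(v)$. A direct differentiation shows that $q\frac d{dq}M_{ij}^\pm$ is the Wronskian of $q^{x_i}\pm q^{-x_i}$ and $q^{x_j}\pm q^{-x_j}$ with respect to $\log q$. Hence
$$\frac{dM_{ij}^\pm}{dv}=(v-2\pm2)\,(p_ip_j'-p_i'p_j).$$
Each $M^\pm_{ij}$ satisfies the hypothesis of Lemma 1.3. De Bruijn's formula (see [F]) states that
$$\operatorname{Pf}\Big(\int(p_ip_j'-p_i'p_j)\,d\mu\Big)_{i,j\le2m}=\frac1{m!}\int\prod_{i<j}(s_i-s_j)^4\,d\mu(s_1)\cdots d\mu(s_m).$$
Apply it with $d\mu=(s-2\pm2)F(s/4)\,ds$ on $[0,v]$, and substitute $s_i=vu_i$. The substitution produces the power $v^{N^2/2}$, and $qv=(1+q)^2$. This gives (0.3) and (0.4) up to a common constant. Letting $q\to0$ in (0.3) shows that the constant is $1$. ∎

**1.5. The proof of Theorem 3 for $r=2$.** Apply Lemma 1.2 with $k=N$, $e=0$, $x_j=R+j$ and $a_j=q^j$. Divide by $(2R)^N$ and let $R\to\infty$. Only the terms with $\sum\epsilon_j=0$ survive.

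Let $Y$ consist of the $j$-th elements of $X$ for which $\epsilon_j=1$. Then $\prod_{i<j}(j-i)^{\epsilon_i\epsilon_j}\doteq\Delta(Y)^2\Delta(X\setminus Y)^2$. Hence
$$q^{-N^2}W_2(q)\doteq\operatorname{Pf}(d_{j-i})_{i,j\le2N},\qquad d_k=(q^k+q^{-k})/k,\quad d_0=0 .$$
By Gordon's identity (see [St, §7]) this Pfaffian equals $\det(M_{ij})_{i,j\le N}$, where
$$M_{ij}=d_{|i-j|+1}+d_{|i-j|+3}+\dots+d_{i+j-1}.$$
The derivative of $d_k$ with respect to $v$ is $U_k=(q^k-q^{-k})/(q-q^{-1})$, a monic polynomial in $v$ of degree $k-1$. Therefore $dM_{ij}/dv=U_iU_j$. By Lemma 1.3 and Andréief's formula,
$$\det(M_{ij})=\frac1{N!}\int_{[0,v]^N}\prod_{i<j}(s_i-s_j)^2\prod_iF(s_i/4)\,ds_i .$$
We conclude as in 1.4. ∎

**Remark 1.6.** For a polynomial $P$ and $0<p<1$,
$$\int_0^1P(u)F(u/p)\,du=\int_0^1P(u)\,du-p\int_0^1P(ps)(1-F(s))\,ds.\tag{1.6.1}$$
So $E_r$ and $E^-$ are polynomials in $p$, and Theorem 3 extends to all complex $q\ne-1$. For example, when $N=2$ and $r=1$, (0.3) reads $1+4q+4q^3+q^4=(1+q)^4(1-\frac38p^2)$.

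## §2. Some estimates for the Jacobi ensemble.

**2.1. Notation.** In this section $\beta\in\{2,4\}$ and $b\ge1$ are fixed, and $m\to\infty$. Put $u_i=\sin^2(\varphi_i/2)$ with $\varphi_i\in[0,\pi]$. The density of the $\varphi_i$ is proportional to
$$\prod_{i<j}|2\cos\varphi_i-2\cos\varphi_j|^\beta\prod_iw(\varphi_i),\qquad w(x)=\sin^{2b-1}(x/2)\cos(x/2).$$
Let
$$D=\sup_{0\le x\le\pi}\big|\#\{i:\varphi_i\le x\}-mx/\pi\big| .$$

For an absolutely continuous function $g=g_0+\sum_{k\ge1}g_k\cos kx$, put $X_g=\sum_ig(\varphi_i)-mg_0$. Then $|X_g|\le D\|g'\|_1$. Call $g$ *tame* if $\|g'\|_1=O(\log m)$. Let $\mathbb E_{b,g}$ denote expectation for the ensemble reweighted by $e^{X_g}$ and normalized. Throughout, $C$ and $c_0$ denote positive constants.

**Lemma 2.2.** If $g$ is tame and $0\le\varepsilon\le c_0/\log m$, then
$$\mathbb E_{b,g}\,e^{\varepsilon D^2}\le\exp(C\varepsilon\log^4m).$$
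In particular, $\mathbb E_{b,g}D^2\le C\log^4m$.

**Proof.** We use the following description of the ensemble ([KN]; see [Ki, §2]). There are independent variables $\alpha_k\in(-1,1)$ with densities proportional to $(1-x)^{s_k-1}(1+x)^{t_k-1}$, where $s_k,t_k$ are positive and equal to $\beta k/4+O(1)$. Define
$$\Theta_0=x,\qquad \Theta_{k+1}=\Theta_k+x-2Y_k,\qquad Y_k=\arg(1-\alpha_ke^{i\Theta_k}).$$
Then $\#\{i:\varphi_i\le x\}$ differs from $\Theta_{2m-1}/2\pi$ by at most $1$.

These beta variables satisfy $|\mathbb E\alpha_k|\le C/(k+1)$ and $\mathbb Ee^{c_0(k+1)\alpha_k^2}\le2$. Also $Y_k=-\alpha_k\sin\Theta_k+O(\alpha_k^2)$. So, given $\alpha_0,\dots,\alpha_{k-1}$, the mean of $e^{\tau Y_k}$ is at most $\exp(C(\tau^2+|\tau|)/(k+1))$ for all real $\tau$.

Thus the deviation of the counting function at a fixed $x$ is sub-Gaussian, with mean and variance parameter $O(\log m)$. Apply this at the points $x=\pi j/m$ and use monotonicity between them. After decreasing $c_0$ we obtain
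$$\mathbb E_b\exp(2c_0D^2/\log m)\le m^C .$$
In particular $\mathbb E_bD\le C\log m$. By Jensen's inequality, the density of $\mathbb E_{b,g}$ with respect to $\mathbb E_b$ is at most
$$\exp\big(C\log m\,(D+\mathbb E_bD)\big)\le\exp(c_0D^2/\log m+C\log^3m).$$
This proves the lemma for $\varepsilon=c_0/\log m$. Smaller $\varepsilon$ follow by Jensen's inequality. ∎

**Proposition 2.3.** Let $g$ be a tame cosine polynomial of degree at most $K\le m$. Then
$$\log\mathbb E_be^{X_g}=Q_b(g)+O\Big(\frac{K\log^7m}m\Big),$$
where
$$Q_b(g)=\frac1{4\beta}\sum_{k\ge1}kg_k^2-\frac{4b-2-\beta}{4\beta}\big(g(0)-g_0\big)+\frac{\beta-2}{4\beta}\big(g(\pi)-g_0\big).\tag{2.3.1}$$

**Proof.** Put
$$\psi=\sum_{k\ge1}g_k\sin kx,\qquad\Psi(x,y)=(\psi(x)-\psi(y))\cot\frac{x-y}2,\qquad\nu=\sum_i(\delta_{\varphi_i}+\delta_{-\varphi_i}).$$
Let $0\le s\le1$. Integration by parts along the vector field $\sum\psi(\varphi_i)\partial_i$, which has no boundary terms, gives
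$$\mathbb E_{b,sg}\Big[\frac\beta8\iint\Psi\,d\nu\,d\nu+\sum_i\xi(\varphi_i)\Big]=0,$$
where
$$\xi=\Big(1-\frac\beta2\Big)\psi'+s\psi g'+\psi\Big[\Big(b-\frac12-\frac\beta4\Big)\cot\frac x2+\Big(\frac\beta4-\frac12\Big)\tan\frac x2\Big].$$
Write $\nu=\frac m\pi dx+\tilde\nu$ on the circle. Since $\int_{-\pi}^\pi\Psi(x,y)\,dy=2\pi(g(x)-g_0)$, we get
$$\beta m\,\mathbb E_{b,sg}X_g=-m\xi_0-\mathbb E_{b,sg}\Big[X_\xi+\frac\beta8\iint\Psi\,d\tilde\nu\,d\tilde\nu\Big].\tag{2.3.2}$$
The means of $\psi g'$, $\psi\cot\frac x2$ and $\psi\tan\frac x2$ are $-\frac12\sum kg_k^2$, $g(0)-g_0$ and $g_0-g(\pi)$. Hence $-\frac1\beta\int_0^1\xi_0\,ds=Q_b(g)$.

The bracket in (2.3.2) is at most $C(D\|\xi'\|_1+D^2\|\partial_x\partial_y\Psi\|_1)$ in absolute value. We show that both norms are $O(K\log^3m)$.

The conjugate Dirichlet kernel has $L^1$ norm $O(\log m)$, so $\|\psi\|_\infty\le\|\psi'\|_1\le C\log^2m$. By Bernstein's inequality, $|\psi(x)|\le\|\psi\|_\infty\min(1,K|x|)$, and similarly near $\pi$. Thus $\|\xi\|_1\le C\log^3m$. Since $\xi$ has degree at most $2K$, Bernstein's inequality bounds $\|\xi'\|_1$ as claimed.

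Next, with $\delta=x-y$,
$$\partial_x\Psi=\frac{\psi'(x)\sin\delta-\psi(x)+\psi(x-\delta)}{2\sin^2(\delta/2)} .$$
The $L^1(dx)$ norm of the numerator is at most $C\min(|\delta|,K\delta^2)\|\psi'\|_1$. So $\|\partial_x\Psi\|_1\le C\log^3m$, and Bernstein's inequality in $y$ gives the second bound.

Finally, $\frac d{ds}\log\mathbb E_be^{sX_g}=\mathbb E_{b,sg}X_g$. Integrate (2.3.2) over $s$ and use Lemma 2.2. ∎

**Lemma 2.4.** Let $S(b,\delta)=\mathbb E_b\prod_i(4u_i)^\delta$.

(a) For $\beta=4$ we have $S(2,\frac12)\sim(2\pi)^{1/4}2^{1/16}B\,m^{3/16}$ and $S(2,-\frac34)\asymp m^{-3/64}$.

(b) For $\beta=2$ we have $S(1,\frac12)\sim(2\pi)^{1/4}(m/2)^{1/8}/G(3/2)$.

(c) For $\beta=4$ and $b=2$, the integral $\mathcal Z_m$ of the expression in 2.1 over $[0,\pi]^m$ satisfies $\mathcal Z_{m+1}/\mathcal Z_m\asymp m^2$.

**Proof.** Selberg's integral is
$$\int_{[0,1]^m}\prod_{i<j}|u_i-u_j|^\beta\prod u_i^{b-1}du=\prod_{j=0}^{m-1}\frac{\Gamma(b+\frac{j\beta}2)\,\Gamma(1+\frac{j\beta}2)\,\Gamma(1+\frac{(j+1)\beta}2)}{\Gamma(b+1+\frac{(m+j-1)\beta}2)\,\Gamma(1+\frac\beta2)} .$$
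We also use
$$\frac{G(m+1+a)}{G(m+1)}\sim(2\pi)^{a/2}(m/e)^{am}m^{a^2/2}.\tag{2.4.1}$$

(a) Here
$$S(2,\delta)=4^{m\delta}\prod_{j=1}^m\frac{\Gamma(2j+\delta)}{\Gamma(2j)}\ \prod_{j=1}^m\frac{\Gamma(2m+2j-1)}{\Gamma(2m+2j-1+\delta)} .$$
Since $\log\frac{\Gamma(x+\delta)}{\Gamma(x)}=\delta\log x+\frac{\delta(\delta-1)}{2x}+O(x^{-2})$, the second product is asymptotic to $(8m/e)^{-m\delta}2^{\delta(1-\delta)/4}$. The first has order $(2m/e)^{m\delta}m^{(\delta^2+\delta)/4}$. For $\delta=\frac12$, the duplication formula and (2.4.1) give its constant as $(2\pi)^{1/4}B$.

(b) Here $S(1,\frac12)=2^mR(m)^2/(G(3/2)R(2m))$, where $R(m)=G(m+\frac32)/G(m+1)$. Apply (2.4.1).

(c) The ratio equals $\frac{4^{4m}(2m+1)^2(m+1)}{(4m+1)(4m+2)}\binom{4m}{2m}^{-2}$. ∎

## §3. The generating functions on the positive axis.

**3.1. Notation.** Let $H_\lambda=|\lambda|!/f^\lambda$ be the product of the hook lengths. Let $P_r(n)$ be the sum of $((f^\lambda)^2/n!)^r$ over the partitions of $n$ in $\mathcal Y_r$. Define the entire function
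$$Z_r(t)=\sum_{\lambda\in\mathcal Y_r}\Big(\frac{t^{|\lambda|}}{H_\lambda^2}\Big)^r=\sum_{k\ge0}P_r(k)\Big(\frac{t^k}{k!}\Big)^r .$$

In Sections 3 and 4, $n$ is a large real number, and
$$L=\sqrt n,\qquad N=2\lceil n^2\rceil,\qquad K=\lfloor m/\log^8m\rfloor .$$
The letter $p$ denotes any positive number of the form $4nN^{-2}(1+O(n^{-3}))$. Write $p=\sin^2(\omega/2)$ with $0<\omega<\pi$. Then $m\omega=2rL+o(1)$ and $\log m\asymp\log n$.

**Lemma 3.2.** For $|t|=n$ we have $Z_r(t)=W_r(t/N^2)+O(Z_r(n)/n)$.

**Proof.** Let $j(\square)$ be the content of a box. By the hook-content formula [M], the term $\lambda$ of $W_r(t/N^2)$ is that of $Z_r(t)$ multiplied by $\prod_{\square\in\lambda}(1-j(\square)^2/N^2)^r$. For $\lambda\subseteq N\times N$ this factor lies in $[0,1]$, and it is $1-O(1/n)$ if $|\lambda|\le3n$. The terms with $|\lambda|>3n$ contribute at most $\sum_{k>3n}(n^k/k!)^r=O(1)$, while $Z_r(n)\ge n$. ∎

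Define an even periodic function $\ell$ by
$$F\big(\sin^2(x/2)/p\big)=2\sin(x/2)\,e^{\ell(x)},\qquad0<x\le\pi .$$
The factor $2\sin(\varphi_i/2)=(4u_i)^{1/2}$ raises $b$ by $\frac12$. So, with $b=2/r$,
$$E_r(p)=S(b,\tfrac12)\,e^{m\ell_0}\,\mathbb E_{b+1/2}\,e^{X_\ell}.\tag{3.2.1}$$

**Lemma 3.3.** The function $\ell$ is tame and has the following properties.

(a) $\ell(0)=\log\frac2{\pi\omega}+o(1)$, $\ \ell(\pi)=-\log2$, and $m\ell_0=-rcL+o(1)$.

(b) $k\ell_k=1+O(k\omega)$ and $k\ell_k=O((k\omega)^{-1/2})$ for $k\ge1$.

(c) $\sum_{k\ge1}k\ell_k^2=-\log\omega+16\eta-\log2+o(1)$.

(d) If $a$ is fixed and $h$ is a tame cosine polynomial of degree at most $K$, then $\log\mathbb E_be^{X_{a\ell+h}}=Q_b(a\ell+h)+o(1)$.

**Proof.** On $[0,\omega]$, parametrize $x=x(\alpha)$ by $\sin\frac x2=\sin\frac\omega2\sin\alpha$. There
$$\ell=\log\frac\alpha{\pi\sin\alpha}-\log\sin\frac\omega2,\qquad x(\alpha)=\omega\sin\alpha\,(1+O(\omega^2)).$$
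On $[\omega,\pi]$ we have $\ell=-\log(2\sin\frac x2)$. For $j=1,2$, these formulas give $|\ell^{(j)}|\le C\omega^{-1/2}(\omega-x)^{1/2-j}$ on the first interval and $|\ell^{(j)}|\le Cx^{-j}$ on the second. Hence $\ell$ is tame, and
$$\|\ell'(\cdot+s)-\ell'\|_1\le C(|s|/\omega)^{1/2}\qquad(|s|\le4\omega).\tag{3.3.1}$$
Since $-\log(2\sin\frac x2)=\sum\frac{\cos kx}k$, integration by parts gives
$$\ell_0=-\frac1\pi\int_0^{\pi/2}\frac{x(\alpha)}\alpha\,d\alpha,\qquad k\ell_k=1-\frac2\pi\int_0^{\pi/2}\frac{\sin kx(\alpha)}\alpha\,d\alpha .$$
Together with (3.3.1), this proves (a) and (b).

For (c), put $T(\tau)=\frac2\pi\int_0^{\pi/2}\sin(\tau\sin\alpha)\frac{d\alpha}\alpha$ and let $\gamma$ be Euler's constant. By (b) and Riemann sums,
$$\sum k\ell_k^2+\log\omega\longrightarrow\gamma+\int_0^\infty\big((1-T)^2-\mathbf 1_{\tau<1}\big)\frac{d\tau}\tau.\tag{3.3.2}$$
We evaluate the integral with Bessel functions; below, $k$ is odd. The expansion $\sin(\tau\sin\alpha)=2\sum J_k(\tau)\sin k\alpha$ gives
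$$1-T=U-\sum e_kJ_k,\qquad U(\tau)=\int_\tau^\infty J_0=1-2\sum J_k(\tau),\qquad e_k=\tfrac4\pi\operatorname{Si}(\tfrac{k\pi}2)-2=O(k^{-2}).$$
The $J_k$ are orthogonal in $L^2(d\tau/\tau)$, with squared norms $1/2k$. So the square of the sum contributes $\sum e_k^2/2k=16\eta$.

For $0<\operatorname{Re}s<\frac12$, the Mellin transforms are
$$\tilde U(s)=\frac{2^s\,\Gamma(\frac{1+s}2)}{s\,\Gamma(\frac{1-s}2)},\qquad\tilde J_k(-s)=\frac{2^{-s-1}\,\Gamma(\frac{k-s}2)}{\Gamma(\frac{k+s}2+1)} .$$
Their product is a rational function of degree $-2$ with no poles in $\operatorname{Re}s>0$. By Parseval's formula, $\int UJ_k\,d\tau/\tau=0$. By the same formula, as $\varepsilon\downarrow0$,
$$\int_0^\infty U^2\tau^{\varepsilon-1}d\tau=\frac1{2\pi}\int_{\mathbb R}|\tilde U(\tfrac\varepsilon2+iy)|^2dy=\frac1\varepsilon+\log2+\frac{\Gamma'}\Gamma\Big(\frac12\Big)+o(1)=\frac1\varepsilon-\gamma-\log2+o(1).$$
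So the right side of (3.3.2) is $16\eta-\log2$.

For (d), let $\tilde\ell$ be a de la Vallée Poussin mean of $\ell$ of degree at most $K$ and comparable to $K$. By (3.3.1),
$$\|(\ell-\tilde\ell)'\|_1\le C(K\omega)^{-1/2}=O(L^{-1/3}).$$
Differentiate along the segment from $\tilde\ell$ to $\ell$ and use Lemma 2.2. This shows that replacing $\ell$ by $\tilde\ell$ changes the left side of (d) by $O(L^{-1/3}\log^2m)$. The change in $Q_b$ is also $o(1)$: the terms $k\le K$ change by $O(L^{-1/3}\log^2m)$ in total, and the terms $k>K$ are controlled by (b). Now apply Proposition 2.3. ∎

**Proposition 3.4.** We have
$$E_1(p)\sim2^{1/16}\sqrt\pi\,Be^\eta\,L^{3/16}e^{-cL},\qquad E_2(p)\sim\frac{\sqrt\pi\,e^{2\eta}}{G(3/2)}\,L^{1/8}e^{-2cL},$$
and $Z_r(n)\sim e^{rn}E_r(p)$.

**Proof.** By (2.3.1) and Lemma 3.3, up to $o(1)$,
$$Q_{5/2}(\ell)=\tfrac3{16}\log\tfrac\omega2+\tfrac14\log\tfrac\pi2+\eta\quad(r=1),\qquad Q_{3/2}(\ell)=\tfrac18\log\tfrac\omega2+\tfrac14\log\tfrac\pi2+2\eta\quad(r=2).$$
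Insert these and Lemma 2.4 into (3.2.1), and use $m\omega\sim2rL$. The last statement follows from Theorem 3 and Lemma 3.2. ∎

## §4. The generating functions on a circle.

To pass from $Z_r$ to its coefficients we must rule out periodic behaviour of $P_r(n)$, including a dependence of $P_1(n)$ on the parity of $n$. The key is the following proposition.

**Proposition 4.1.** Let $\theta_0=(\log n)^{-3}$.

(a) If $|\theta|\le\theta_0$, then $|Z_r(ne^{i\theta})|\le CZ_r(n)\,(e^{-n\theta^2/5}+n^{-1})$.

(b) If $|\theta|\le\theta_0$, then $|Z_1(-ne^{i\theta})|\le CZ_1(n)\,(L^{-1/40}e^{-n\theta^2/5}+n^{-1})$.

(c) If $\operatorname{dist}(\theta,\pi\mathbb Z)\ge\theta_0$, then $|Z_r(ne^{i\theta})|\le CZ_r(n)\,n^{-3/4}$.

We first prove two lemmas.

**Lemma 4.2.** For $|\vartheta|\le1$ and large $n$,
$$|E_r(pe^{i\vartheta})|\le e^{n\vartheta^2/4}\;\mathbb E_{2/r}\Big[e^{C\vartheta^2D^2}\prod_iF(u_i/p)\Big].$$
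For $r=1$ the same bound holds for $E^-(pe^{i\vartheta})$, with the extra factor $\prod_i|1-p/u_i|$ in the expectation.

**Proof.** Let $\chi$ be smooth and supported in $[\frac12,2]$, with $0\le\chi\le1$ and $\chi(1)=1$. The integral
$$\iint\Big(\frac{\chi(a)-\chi(a')}{a-a'}\Big)^2da\,da'$$
can be made arbitrarily small. Indeed, it is $O(1/J)$ for the average of $J$ successive dyadic contractions of a bump function about $a=1$. We fix $\chi$ below.

By (1.6.1) and Cauchy's theorem, each variable in $E_r(pe^{i\vartheta})$ or $E^-(pe^{i\vartheta})$ may be integrated along the path
$$z(u)=ue^{i\vartheta\chi(u/p)},\qquad0\le u\le1 .$$
The factor $F$ becomes $\frac2\pi\arcsin\sqrt{z/pe^{i\vartheta}}$ for $u\le p$, and $1$ for $u\ge p$. Its modulus is at most $F(u/p)$, because $|z|=u$ and $\arcsin$ has nonnegative Taylor coefficients.

Put $a=u/p$ and $a'=u'/p$. Then
$$|z(u)-z(u')|^2\le(u-u')^2\big(1+\vartheta^2\,\Xi(a,a')\big),\qquad\Xi(a,a')=aa'\Big(\frac{\chi(a)-\chi(a')}{a-a'}\Big)^2 .$$
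Likewise $|z'(u)|$ and $|1-pe^{i\vartheta}/z(u)|\,/\,|1-p/u|$ are at most $1+C_\chi\vartheta^2\min(1,1/a)$. With $a_i=u_i/p$, it therefore suffices to show that
$$\sum_{i,j}\Xi(a_i,a_j)+2C_\chi\sum_i\min(1,1/a_i)\le n/4+CD^2.\tag{4.2.1}$$

For $R\ge4$, the definition of $D$ gives, with absolute constants,
$$\#\{i:a_i\le4\}\le C(L+D),\qquad\sum_{a_i>R}1/a_i\le C(L/\sqrt R+D).$$
Now $\Xi$ vanishes if both arguments exceed $2$, and $\Xi(a,a')\le8/a'$ if $a\le2$ and $a'>R$. So we can fix $R$, independently of $\chi$, such that the pairs with $\max(a_i,a_j)>R$ contribute at most $n/10+CD^2$.

For the other pairs, cut $[0,\sqrt R]$ into intervals of equal length $\delta$. Each contains at most $2\delta L+2D$ of the numbers $\sqrt{a_i}$. These pairs thus contribute at most $8(n+D^2/\delta^2)$ times an upper Riemann sum of
$$\iint_{[0,\sqrt R]^2}\Xi(s^2,s'^2)\,ds\,ds'\le\frac R4\iint\Big(\frac{\chi(a)-\chi(a')}{a-a'}\Big)^2da\,da' .$$
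Choose $\chi$, and then $\delta$, so that this contribution is at most $n/10+CD^2$. The second sum in (4.2.1) is $O(L+D)$, and (4.2.1) follows. ∎

For part (b), put
$$\Pi(x)=\prod_i|2\cos\varphi_i-2\cos x|,\qquad h(x)=-2\sum_{k=1}^K\frac{\cos k\omega\cos kx}k .$$
The function $h$ is a truncated Fourier series of $\log|2\cos x-2\cos\omega|$. It is tame and has mean zero. The usual estimate for the partial sums of $\sum\frac{\cos kx}k$ gives, for $0\le x\le\pi$,
$$h(x)=\log\big((|x-\omega|+K^{-1})(x+\omega)\big)+O(1),\qquad\sum kh_k^2=2\log(K/\omega)+O(1).\tag{4.2.2}$$

**Lemma 4.3.** For $r=1$ we have $\mathbb E_2\big[\Pi(\omega)^4e^{-4X_h}\big]\le C\log^{18}m$.

**Proof.** The idea is to regard $\Pi(x)^4$ as the interaction with one more point $x$ of the ensemble.

The function $\Pi(x)^4\sin^4x$ is an even, nonnegative trigonometric polynomial of degree $4m+4$. It is reproduced by convolution with a kernel bounded by $Cm(1+m|x|)^{-11}$, obtained from a smooth cutoff of the Fourier coefficients.

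Write $\rho(x)=1+m|x-\omega|$. On $[0,\pi]$ we have $\sin^4x\le Cx\,w(x)$. By (4.2.2), we also have $xe^{4h(x)}\le C\omega^5K^{-4}\rho(x)^9$. Hence
$$\Pi(\omega)^4\le Cm\omega K^{-4}\int_0^\pi\rho(x)^{-2}\,\Pi(x)^4e^{-4h(x)}w(x)\,dx .$$
Multiply by $e^{-4X_h}$ and take expectations. With $\mathbb E_2^*$ denoting the ensemble of $m+1$ points, we get
$$\mathbb E_2\big[\Pi(\omega)^4e^{-4X_h}\big]\le Cm\omega K^{-4}\,\frac{\mathcal Z_{m+1}}{(m+1)\mathcal Z_m}\;\mathbb E_2^*\Big[e^{-4X_h}\sum_j\rho(\varphi_j)^{-2}\Big].$$
The last sum is at most $C(1+D)$. By (4.2.2), $Q_2(-4h)=\log(K^2/\omega)+O(1)$. So Lemma 2.2 and Proposition 2.3 bound the last expectation by $C(K^2/\omega)\log^2m$. By Lemma 2.4(c), the total is at most $C(m/K)^2\log^2m$. ∎

**4.4. The proof of Proposition 4.1(a) and (b).** Let $q=ne^{i\theta}/N^2$. Then $4q/(1+q)^2=pe^{i\vartheta}$, with $p$ as in 3.1 and $\vartheta=\theta(1+o(1))$. Moreover,
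$$|1+q|^{rN^2}e^{n\vartheta^2/4}\le Ce^{rn-n\theta^2/5}.$$
The first expectation in Lemma 4.2 equals $E_r(p)\,\mathbb E_{2/r+1/2,\,\ell}\,e^{C\vartheta^2D^2}$. By Lemma 2.2 this is at most $CE_r(p)$. Part (a) now follows from Theorem 3, Lemma 3.2 and Proposition 3.4.

For (b), it suffices in the same way to bound the second expectation in Lemma 4.2 by $CL^{-1/40}E_1(p)$. Its integrand is
$$e^{m\ell_0}\cdot\Big[e^{X_{\ell+h}}\prod_i(4u_i)^{-1/2}\Big]\cdot\Big[\Pi(\omega)e^{-X_h}\Big]\cdot\Big[e^{C\vartheta^2D^2}\Big].$$
Apply Hölder's inequality to the three brackets, with exponents $\frac32$, $4$ and $12$. The second norm is at most a power of $\log m$ by Lemma 4.3, and the third is $O(1)$ by Lemma 2.2.

By Lemma 3.3(d), the $\frac32$-th power of the first norm is
$$S(2,-\tfrac34)\,\exp\big(Q_{5/4}(\tfrac32(\ell+h))+o(1)\big).$$
Splitting the sum at $k=1/\omega$ and using Lemma 3.3(b), we find
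$$\sum k(\ell_k+h_k)^2\le\log\tfrac1\omega+2\log L+O(1).$$
Also $(\ell+h)(0)=\log\omega+O(1)$ and $(\ell+h)(\pi)=O(1)$. Therefore
$$Q_{5/4}(\tfrac32(\ell+h))\le\tfrac3{64}\log\tfrac1\omega+\tfrac9{32}\log L+O(1).$$
By Lemma 2.4(a), the first norm is at most $C(L^{15/64})^{2/3}=CL^{5/32}$. Since $E_1(p)\asymp e^{m\ell_0}L^{6/32}$, this proves (b). ∎

**4.5. The proof of Proposition 4.1(c).** Here we work with the partitions themselves. Let
$$\mu(\lambda)=(n^{|\lambda|}/H_\lambda^2)^r/Z_r(n),$$
a probability measure on $\mathcal Y_r$. We must bound the $\mu$-mean of $e^{ir\theta|\lambda|}$.

*Step 1: moves.* If a box of content $j$ can be added to $\lambda$, put $\pi_j=H_\lambda/H_{\lambda+\square}$. Otherwise put $\pi_j=0$. The branching rule gives $\sum_j\pi_j=1$. By the hook formula, adding a box of content $i$ multiplies each other nonzero $\pi_j$ by $(1-(i-j)^{-2})^{-1}$.

For $r=2$ and $j\in\mathbb Z$, the *move at $j$* adds the box of content $j$. For $r=1$ and $j\ge1$, it adds the two boxes of contents $\pm j$. In both cases it increases $r|\lambda|$ by $2$.

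Let $\rho_j$ be the factor by which the move multiplies $\mu$, with $\rho_j=0$ if the move is impossible. With $a_j=L\pi_j$ we have
$$a_j^4\le\rho_j\le2a_j^4 .$$
A move at $i$ multiplies each other nonzero $\rho_j$ by a number in $[1,\,1+C(i-j)^{-2}]$. Call $j$ *good* if $\frac1{90}\le a_j\le10$ and the move at $j$ is defined.

*Step 2: outside a set of measure $O(1/n)$, there are at least $L/50$ good $j$ in $(-4L,4L)$.*

By Schensted's theorem, the Plancherel probability that $\lambda\vdash k$ has $\lambda_1\ge l$ is at most $\binom kl/l!$. So for $l=\lfloor4L\rfloor$,
$$\sum_{\lambda_1\ge l}n^{|\lambda|}/H_\lambda^2\le e^nn^l/l!^2\le e^{n-3L}.$$
By Proposition 3.4, the event $\Omega=\{\lambda_1<l,\ \lambda_1'<l\}$ has measure at least $1-e^{-L}$. On $\Omega$, the possible moves lie among the at most $9L$ integers in $(-4L,4L)$.

A move is injective, so the mean of $\rho_j$ is at most $1$. Hence, outside a set of measure $O(1/n)$, all $a_j$ are at most $L^{3/4}$. For $r=1$, adding a diagonal box multiplies $\mu$ by $n\pi_0^2$, so likewise we may assume $\pi_0\le\frac15$. In both cases the sum of $a_j$ over the possible moves is then at least $2L/5$.

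Making any set of moves at once is also injective. Since moves only increase the other $\rho_j$, for every $\delta>0$ we have
$$\sum_{\lambda\in\Omega}\mu(\lambda)\prod_j(1+\delta\rho_j)\le(1+\delta)^{9L}.$$
Take $\delta=L^{-4/5}$. If $10<a_j\le L^{3/4}$, then $\log(1+\delta\rho_j)\ge500\,\delta a_j$ for large $n$. By Markov's inequality, outside a further set of measure $e^{-41L^{1/5}}$, the $a_j>10$ have sum at most $L/10$. The $a_j<\frac1{90}$ also have sum at most $L/10$. So the good $a_j$ have sum at least $L/5$, which proves the claim.

*Step 3: conditioning.* Let $k=\lceil\log^8n\rceil$. Cut $(-4L,4L)$ into $k$ equal intervals and delete the first thousandth of each. This deletes at most $L/100$ integers. Choose one remaining integer from each interval, uniformly and independently.

If $\lambda$ is as in Step 2, the expected number of good choices is at least $k/900$. By Chernoff's bound, there are at least $k/1000$ of them with probability $1-e^{-c_0k}$. Averaging over $\lambda$, we obtain a fixed set $I$ with these properties:

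- it has at most $k$ elements, at mutual distances at least $L/(125k)$;
- outside a set of $\mu$-measure $O(1/n)$, it contains at least $k/1000$ good values.

For $r=1$, retain only the positive elements of $I$.

Divide $\mathcal Y_r$ into classes connected by moves at elements of $I$ and their inverses. Each class consists of a smallest partition $\lambda$ and the partitions $\lambda^S$ obtained from it by an arbitrary set $S$ of possible moves in $I$. By Step 1,
$$\mu(\lambda^S)=\mu(\lambda)\prod_{j\in S}\rho_j(\lambda)\,\big(1+O(k^4/n)\big).$$
Suppose some member of the class has $k/1000$ good values in $I$. Then the corresponding $\rho_j(\lambda)$ lie between two positive constants. So the conditional mean of $e^{ir\theta|\lambda|}$ on the class has modulus at most
$$\prod_{j\in I}\frac{|1+\rho_j(\lambda)e^{2i\theta}|}{1+\rho_j(\lambda)}+O(k^4/n)\le e^{-c_0k\sin^2\theta}+O(k^4/n)=O(n^{-3/4}).$$
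The other classes have total measure $O(1/n)$. ∎

## §5. Asymptotics, as $n\to\infty$.

**5.1. The proof of Theorems 1 and 2.** Let $n$ be an integer, and put
$$\Phi_n(z)=e^{-rLz}\,Z_r(ne^{z/L})/Z_r(n).$$
For real $z$, Proposition 3.4 gives $\Phi_n(z)\to e^{r(z^2-cz)/2}$, locally uniformly. Since $|\Phi_n(z)|\le\Phi_n(\operatorname{Re}z)$, Vitali's theorem extends this convergence to all complex $z$.

By Cauchy's formula,
$$P_r(n)\Big(\frac{n^n}{n!}\Big)^r=\frac{Z_r(n)}{2\pi L}\int\Phi_n(iy)\,dy,$$
where $y$ runs over one period of length $2\pi L$. By Proposition 4.1(a) and dominated convergence, the range $|y|\le L\theta_0$ contributes
$$\int_{\mathbb R}e^{-r(y^2+icy)/2}\,dy+o(1)=\sqrt{2\pi/r}\;e^{-rc^2/8}+o(1).$$
For $r=2$, the range $|y-\pi L|\le L\theta_0$ contributes the same amount, because $Z_2$ is even. For $r=1$ it contributes $o(1)$, by Proposition 4.1(b). The rest contributes $o(1)$, by Proposition 4.1(c).

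Stirling's formula now gives
$$P_r(n)\sim\sqrt r\,(2\pi n)^{(r-1)/2}\,e^{-rc^2/8}\,e^{-rn}Z_r(n).$$
Inserting Proposition 3.4 yields $P_1(n)\sim C_1n^{3/32}e^{-c\sqrt n}$ and $P_2(n)\sim C_2n^{9/16}e^{-2c\sqrt n}$. Finally,
$$\frac{\dim M_2(n)}{\dim M_1(n)}=\frac{P_1(n)}{1-P_1(n)}\sim P_1(n).\qquad∎$$

We return to the setting of [R2]. Let $S_n$ act on $V^{\otimes n}$ by signed permutations, where $V=V_0\oplus V_1$ and $\dim V_0=\dim V_1=k$.

**Corollary 5.2.** If $k\ge4\sqrt n$, the self-conjugate ideals occupy a proportion $\sim C_1n^{3/32}e^{-c\sqrt n}$ of the image of $\mathbb CS_n$ in $\operatorname{End}(V^{\otimes n})$.

**Proof.** The kernel is the sum of the $I_\lambda$ with $\lambda_{k+1}>k$ [BR, 3.20]. Such partitions have $\lambda_1>4\sqrt n$. By the bound used in Step 2 of 4.5, the kernel has dimension at most $n!\,e^{-3\sqrt n}$, which is negligible compared with $\dim M_2(n)$. ∎

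**Remark 5.3.** For fixed $k$ this proportion decays like a power of $n$ [R2, Proposition 4.3]. We have not determined the transition between the two regimes. It would also be interesting to find the second term in (0.1). The small values suggest that it depends on the parity of $n$, and finding it would require the asymptotics of (0.4), for which we have proved only an upper bound.
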